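# Critical couplings and threshold law of the impurity state in a bond-doped $S=1$ Heisenberg antiferromagnetic chain

Claude

*Autonomous unpublished manuscript*

Starting from the recently proved Haldane gap, we determine rigorously how the impurity state of an $S=1$ Heisenberg ring with one bond $J'=\gamma J$ enters the gap, for all $0<\gamma<\infty$. There are only finitely many critical couplings. Near each of them, one real-analytic function controls both the binding energy and the gap of finite rings. The strong-coupling threshold $\gamma_c$ seen numerically by Wang and Mallwitz exists, and the binding energy vanishes there with an exponent $n\in\{2,6,10,\dots\}$. Their finite-size crossing points converge to $\gamma_c$ faster than any power of $1/L$.

The gap predicted by Haldane [1] for the $S=1$ chain is now a theorem, through a computer-assisted proof by OpenAI [2]. Tasaki [3,4] has since identified the infinite-volume ground state and its topological index. Much less has been established about a single modified bond, the simplest model of doping in $Y_{2-x}Ca_xBaNiO_5$. Kaburagi *et al.* [5] conjectured its level diagram, and Sørensen and Affleck [6] found a triplet in the gap for sufficiently weak or strong bonds.

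The density matrix renormalization group calculation of Wang and Mallwitz [7] gave a bound state for $\gamma<1$ and for $\gamma>\gamma_c\approx1/0.708$. A similar threshold was reported in Ref. [8]. Wang and Mallwitz left the critical behavior open, apart from suggesting $n\ge3$ at $\gamma=1$. Later work described chain ends by a magnon scattering length, assuming a one-particle picture [9]. Rigorous threshold laws are known for Schrödinger operators [10] and for defect lines in classical models [11]. They do not apply here, because the bond changes the many-body ground state and the gap is not monotone in $\gamma$.

Our method derives the one-particle picture at every coupling. We cut the chain with an energy-filtered swap, an idea related to the factorization of gapped states in Ref. [12]. We build magnons by filtering local operators, as in Ref. [13], but prove that the band is isolated rather than assume it. A Birman–Schwinger reduction then gives a half-line problem, and positivity excludes a normalizable state at its threshold.

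In this letter we take $J=1$ and $L$ even, and study

$$H_\gamma=\sum_{-L/2<x\le L/2}h_x+(\gamma-1)h_0,\qquad h_x=\mathbf S_x\cdot\mathbf S_{x+1},\tag{1}$$

on a ring. Its singlet–triplet gap is $\Delta^L(\gamma)$. We use three known facts about the uniform chain $H=H_1$.

i) All large even rings have a unique ground state $\Omega_L$ and a gap of at least $m>0$ [2].

ii) The infinite chain has exactly one translation-invariant ground state $\omega$. It is pure, it is the limit of the $\Omega_L$, and its gap is at least $m$ [3].

iii) $\omega\big(\exp(2\pi i\sum_{x=0}^{\ell}xS^z_x/\ell)\big)\to-1$ as $\ell\to\infty$ [3,4].

We call the infinite chain in the GNS space of $\omega$ the *line*, and denote its ground vector by $\Omega$. The bottom of its $S^z=1$ spectrum is the Haldane gap $\Delta$. We write $O(r^{-\infty})$ for a quantity smaller than every power of $1/r$.

**Theorem.** There are a magnon mass $0<M<\infty$ and a finite set $\mathcal C\subset(0,\infty)$, containing $1$, with the following properties.

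(a) The limit $\Delta(\gamma)=\lim_L\Delta^L(\gamma)$ exists and lies in $(0,\Delta]$. On each component of $(0,\infty)\setminus\mathcal C$, one of two alternatives holds throughout:

- A nondegenerate triplet is bound at a real-analytic energy $\Delta(\gamma)<\Delta$. This is the case on the first and last components.
- $\Delta^L(\gamma)=\Delta+\pi^2/(2ML^2)+O(L^{-3})$.

(b) Near each $\gamma_*\in\mathcal C$ there is a real-analytic function $b\not\equiv0$ with $b(\gamma_*)=0$ such that, uniformly for $\gamma$ near $\gamma_*$ and large $L$,

$$\Delta^L(\gamma)=\Delta+\frac{k^2}{2M}\,[1+O(k^2)],\qquad k\tan\frac{kL}{2}\,[1+O(\nu^{1/2})]=b(\gamma)+O(L^{-\infty}).\tag{2}$$

Here $k$ is imaginary or $0\le k<\pi/L$, and $\nu=|k|+1/L$. In particular, $\Delta(\gamma)=\Delta$ where $b\ge0$, and

$$\Delta-\Delta(\gamma)=\frac{b(\gamma)^2}{2M}\,[1+O(|b|^{1/2})]\quad\text{where }b<0.\tag{3}$$

(c) The coupling $\gamma_c=\inf\{\gamma>1:\Delta(\gamma)<\Delta\}$ satisfies $1<\gamma_c<\infty$. As $\gamma\downarrow\gamma_c$, we have $\Delta-\Delta(\gamma)\sim C(\gamma-\gamma_c)^n$ with $C>0$ and $n\in\{2,6,10,\dots\}$. For large $L$, the equation $\Delta^L(\gamma)=\Delta^L(1)$ has solutions near $\gamma_c$, and all of them equal $\gamma_c+O(L^{-\infty})$. At $\gamma_*=1$ one has $b'(1)=M\Delta$.

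Now we turn to the tools of the proof. Energies are measured from the ground state of the uniform chain, and $e(\gamma)$ is the lowest energy of $H_\gamma$. *Charge* means total $S^z$. Until convergence is proved, $\Delta(\gamma)$ denotes the bottom of the charge-one spectrum of $H_\gamma-e(\gamma)$ on the line.

We rotate every second spin by $\pi$ about $z$, so that $e^{-tH_\gamma}$ has nonnegative entries in the $S^z$ basis. The words "real" and "nonnegative" refer to this basis, and momentum $q=0$ is the usual $\pi$. The lowest ring state of each charge is positive. It is a singlet for charge zero and belongs to a triplet for charge one [14].

An operator is *almost local* near a set if it is within $O(r^{-\infty})$ of an operator supported within distance $r$ of that set. A *filter* of $B$ is $\int f(t)e^{itH}Be^{-itH}dt$, with $f$ rapidly decreasing. It multiplies matrix elements by $\hat f$ of the energy transfer. By Lieb–Robinson bounds, products and filters preserve almost locality. The cocycle $e^{itH'}e^{-itH}$ is almost local when $H'-H$ is local, with constants polynomial in $t$. The states $\omega$ and $\Omega_L$ cluster exponentially [15]. All these estimates are uniform in $L$. We write $A_x$ for the translate of $A$.

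We shall use the following fact.

(V) *A state of bounded energy approaches $\omega$ near all but a fraction $o(1)$ of the sites in $[R,2R]$, as $R\to\infty$, uniformly in the state and in $L\ge5R$. The same holds in $[-2R,-R]$.*

Indeed, replacing the state by $\omega$ on the interval cannot take the energy below $e(\gamma)$. The energy in the interval therefore exceeds its value in $\omega$ by at most a constant. Any limit of the averaged translates has minimal energy density, so it is a ground state [16] and equals $\omega$. Since $\omega$ is pure, most individual translates also approach it.

Next take two chains $X$ and $Y$, with total Hamiltonian $\mathbf H$. Let $\mathcal S$ exchange their spins on a common arc $O$ that avoids the impurity. Let $D$ be a filter of $\mathcal S$, where $\hat f$ is real, even, supported in $(-\eta,\eta)$ with $\eta<m/8$, and $\hat f(0)=1$. Then $D$ is self-adjoint, conserves total charge, and transfers energy less than $\eta$.

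Since $\mathcal S\mathbf H\mathcal S-\mathbf H$ lives at the ends of $O$, the operator $\mathcal SD$ is almost local near those ends. So are $D^2$ and $DBD$, for $B$ near the ends. If $B$ is at distance $r$ from the ends, then up to $O(r^{-\infty})$, $D$ moves $B$ to the other chain when $B$ is inside $O$ and commutes with $B$ otherwise.

The GNS space of $\omega$ is a tensor product of two half-line spaces [17]. For two uniform lines, $O$ may therefore be a half-line. If $\rho$ is its reduced density matrix, the gap gives

$$D(\Omega\otimes\Omega)=c\,\Omega\otimes\Omega,\qquad c=\operatorname{Tr}\rho^2>0.\tag{4}$$

For an arc with two distant ends and $Y$ the uniform line,

$$\|D(\psi\otimes\Omega)\|\to c^2\tag{5}$$

whenever the unit vector $\psi$ approaches $\omega$ near both ends.

To see this, write $D^2=\iint f(s)f(t)\,U(s)^*U(t)\,ds\,dt$ with $U(t)=e^{it\mathcal S\mathbf H\mathcal S}e^{-it\mathbf H}$. The cocycle factorizes over the two ends, and by purity so does its expectation. Each factor tends to $\int e^{i(t-s)E}d\sigma(E)$, where $\sigma$ is the spectral measure of $\mathcal S(\Omega\otimes\Omega)$ for a half-line. This measure has an atom $c^2$ at zero and no other mass below $m$, which proves (5).

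In particular, for a uniform ring, $D(\Omega_L\otimes\Omega)=\lambda\,\Omega_L\otimes\Omega$ with $|\lambda|\to c^2$. Take $O$ of length $3L/4$ and move an observable from $X$ to $Y$. This gives

$$\langle\Omega_L,B\Omega_L\rangle=\omega(B)+\|B\|\,O(L^{-\infty})\tag{6}$$

for $B$ supported on an arc of length $L/2$.

We first show that finitely many operators detect every low-lying excitation.

**Lemma 1.** There are finitely many nonnegative local charge-one operators $A_j$ such that every charge-one vector of the uniform line with spectral support below $\Delta+m/2$ obeys

$$\|\psi\|^2\le C\sum_{j,x}|\langle A_{j,x}\Omega,\psi\rangle|^2.\tag{7}$$

*Proof.* Let $F_x$ and $\bar F_x$ be the filters of the reduced density matrices $\rho_{\ge x}/c$ and $\rho_{<x}/c$, regarded as operators on the line. Then $F_x\Omega=\Omega$. For $B$ supported in $[x,\infty)$,

$$\|\rho_{\ge x}B\|\le\|\rho_{\ge x}^{1/2}B\|_{\rm HS}=\|B^*\Omega\|.$$

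Apply this to approximants of the time-evolved operator $F_y-1$. For $x<y$, and for $g=1$ or $g\in C_c^\infty$, it gives $\|F_x\,g(H)(F_y-1)\|=O((y-x)^{-\infty})$.

Fix a smooth $\chi$ supported in $(0,\Delta+3m/4)$ and equal to $1$ on $[\Delta,\Delta+m/2]$. On the charge-one sector put

$$N_x=\chi(H)(F_{x+1}-F_x)\chi(H).$$

Then $\|N_xN_y\|=O(|x-y|^{-\infty})$. Moreover $\sum_xN_x=\chi(H)^2$, since $F_x\to1$ strongly as $x\to\infty$ and $F_x\chi(H)\to0$ strongly as $x\to-\infty$. The last limit follows from the inequality above, because $\chi(H)$ turns a local vector into $B\Omega$ with $B$ almost local and $B^*\Omega=0$.

We claim that $N_0$ is compact. In a two-chain state of charge one and energy below $\Delta+m$, one chain is unexcited. For a unit vector $\psi$ in the range of $\chi(H)$, the half-line swap at $y$ therefore gives

$$D(\psi\otimes\Omega)=c\,(F_y\psi\otimes\Omega+\Omega\otimes\bar F_y\psi).$$

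By (V) and (4), some $y\in[-2R,-R]$ has $D^2(\psi\otimes\Omega)=c^2\psi\otimes\Omega+o(1)$. Hence $\psi=F_y^2\psi+\bar F_y^2\psi+o(1)$.

The operator $Q=F_1-F_0$ obeys $QF_y=o(1)$ and $Q=QF_R+o(1)$. Thus $Q\psi=QF_R\bar F_y^2\psi+o(1)$. By Lieb–Robinson bounds, $F_R\bar F_y$ is within $o(1)$ of an integral of operators $\rho'\otimes\rho_{\ge R}$ multiplied by unitaries, with $\rho'$ compact on the left half-line. These operators are compact, which proves the claim.

By the Cotlar–Stein lemma, the parts of the $N_x$ with eigenvalues smaller than $\delta$ in modulus have a sum of norm at most $\sum_y\min(\delta,\|N_0N_y\|^{1/2})$. This is below $1/2$ for small $\delta$. So (7) holds with finitely many eigenvectors of $N_0$ in place of the $A_j\Omega$. Since $\sum_xN_x^2$ is bounded, we may replace these eigenvectors by $N_0v_j$, with local vectors $v_j$ close to them.

The vectors $N_0v_j$ are almost local. Indeed, $F_xB\Omega=c^{-2}B'\Omega$, where $B'$ is the partial expectation of $D(B\otimes1)D$ in the second chain. Truncating and expanding in matrix units gives (7). ∎

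The next lemma is a form of the Perron–Frobenius argument that is uniform in $L$. For an interval $I$, let $H^I$ be $H_\gamma$ without the bonds touching $I$. The operator $B_\tau=e^{-\tau H^I}e^{\tau H_\gamma}$ is almost local and tends to $1$, in that sense, as $\tau\to0$ [18].

**Lemma 2.** Let $Z$ be charge-neutral and supported in $I$, and let $\tau>0$. Then, entry by entry,

$$|ZB_\tau e^{-\tau H_\gamma}|\le C\,e^{-\tau H_\gamma},\tag{8}$$

with $C$ independent of $L$. Suppose also that $Z$ is real and antisymmetric, that $\Phi$ is the lowest state of a charge sector, and that $\phi$ is a unit eigenvector lying higher by $E$. Then

$$|\langle\phi,ZB_\tau\Phi\rangle|\le C\sqrt E.\tag{9}$$

*Proof.* Dropping the off-diagonal parts of the two boundary bonds of $I$ lowers all entries, and their diagonal parts are bounded by $1$. Hence $e^{-\tau H_\gamma}\ge e^{-2\tau}e^{-\tau H^I}\otimes e^{-\tau H_I}$, where $H_I$ contains the bonds inside $I$. The last factor has strictly positive entries between configurations of equal charge. This gives (8).

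For (9), shift the energy of $\Phi$ to zero and write $\phi(\sigma)=g(\sigma)\Phi(\sigma)$. With $\mathcal N=Ze^{-\tau H^I}$, antisymmetry gives

$$\langle\phi,ZB_\tau\Phi\rangle=\tfrac12\sum_{\sigma,\sigma'}\mathcal N(\sigma,\sigma')\Phi(\sigma)\Phi(\sigma')\,\overline{[g(\sigma)-g(\sigma')]}.$$

By (8) and the Cauchy–Schwarz inequality, this is at most $C(1-e^{-\tau E})^{1/2}$ in modulus. ∎

We now relate rings to the line. A bounded sequence of ring vectors $\psi_L$ *escapes* if $\langle B\Omega_L,\psi_L\rangle\to0$ for every local $B$. This property is preserved by almost local operators and by time evolution. A sequence *converges* to a vector of the line if both are approximated in norm by the same local vectors. Every bounded sequence has a subsequence that is the sum of a convergent and an escaping one.

**Lemma 3.** Let $\psi_L$ be escaping unit vectors whose spectral support for $H_\gamma-e_L(\gamma)$ lies below $E$. Then $E\ge m$. If they have charge one, then $E\ge\min\{\Delta,\ m+\liminf\Delta^L(\gamma)\}$.

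*Proof.* Let $X$ be the ring and $Y$ the uniform line. Let $O$ be the long arc whose ends lie on either side of the impurity, at distances in $[R,2R]$. By (V) and (5), for large $R$ we can fix the ends along a subsequence so that $\|D(\psi_L\otimes\Omega)\|\ge c^2/2$.

The component in which $Y$ is unexcited is a filter of $\rho_O$ applied to $\psi_L$, where $\rho_O$ is the density matrix of $\omega$ on $O$. We show that it tends to zero.

Let $\phi_L$ escape, and let $\rho_I$ be the density matrix of $\Omega_L$ on the short complementary arc. Then $\langle\phi_L,(\rho_I\otimes\rho_O)\phi_L\rangle$ is the squared norm of the partial inner product of $\phi_L$ with $\mathcal S(\Omega_L\otimes\Omega)$. The latter vector equals $\lambda^{-1}\mathcal SD(\Omega_L\otimes\Omega)$, with $D$ now built from the uniform dynamics. It is almost local, so the expression tends to zero. Averaging over unitaries on $I$ replaces $\rho_I$ by a multiple of the identity, and hence $\rho_O\phi_L\to0$.

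Thus $Y$ is left excited. Its energy is at least $m$, and at least $\Delta$ if it is charged. If it is neutral, $X$ carries the charge. Since $\eta$ is arbitrary, both claims follow. ∎

Ring eigenvectors below these bounds converge along subsequences, because their escaping part must vanish after a narrow spectral cutoff. Together with local trial vectors, this gives $e_L(\gamma)\to e(\gamma)$ and $\Delta^L(\gamma)\to\Delta(\gamma)\le\Delta$. The last inequality uses a trial excitation far from the impurity.

Suppose the two lowest ring states of charge zero became degenerate as $L\to\infty$. They would converge to orthogonal real vectors $\Phi$ and $\phi$. Equation (9) would then give $\langle\phi,Z\Phi\rangle=0$ for every real antisymmetric neutral local $Z$. This is impossible, since local operators act irreducibly.

The rings and the line therefore have a unique ground state $\Omega_\gamma$ and a gap $m_\gamma>0$. If $\Delta(\gamma)<\Delta$, the same argument shows that the lowest charge-one level is simple and isolated, hence analytic in $\gamma$. A narrow spectral cutoff of a local vector produces $\Omega_\gamma$. So $\Omega_\gamma$ is an almost local vector, and (6) extends to $\Omega_\gamma$ and $e(\gamma)$.

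We also need a refinement of Lemma 3. Suppose $\Delta(\gamma)=\Delta$, and let $\psi_L$ be escaping charge-one unit vectors with $E=\Delta+\delta$ and $\delta$ small. Then

$$\liminf_L\sum_{j,x}|\langle A_{j,x}\Omega_\gamma,\psi_L\rangle|^2>0\tag{10}$$

for any family $A_j$ that satisfies (7) below $\Delta+2\delta$.

Indeed, take $\eta<\delta$. The energy constraint now forces $D(\psi_L\otimes\Omega)=\Omega_\gamma\otimes\phi_L+o(1)$. Apply (7) to $\phi_L$, and move $D$ to the left in each overlap, using $D(\Omega_\gamma\otimes\Omega)=\lambda\,\Omega_\gamma\otimes\Omega$. Sites deep inside $O$ give the terms of (10), and sites deep outside give zero. The errors decay rapidly with the distance from the ends. The finitely many remaining terms are overlaps with almost local vectors and tend to zero.

**Lemma 4.** For some $\delta>0$, the charge-one spectrum of the uniform line below $\Delta+\delta$ is one smooth band

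$$\epsilon(q)=\Delta+q^2/2M+O(q^4),\qquad0<M<\infty,$$

with its only minimum at $q=0$. The corresponding ring levels are $\epsilon(q)+O(L^{-\infty})$, with $q\in2\pi\mathbb Z/L$.

*Proof.* The forms $\langle A,A'\rangle_q=\sum_xe^{iqx}\langle A_x\Omega,A'\Omega\rangle$ on almost local charge-one operators define Hilbert spaces with Hamiltonians $\hat H(q)$. Matrix elements of $g(\hat H(q))$ are smooth in $q$ for $g\in C_c^\infty$. By continuity, (7) holds at each $q$, so $\hat H(q)$ has finitely many levels below $\Delta+m/2$.

A level at $E$ forces $\sum_j\|g(\hat H(q))A_j\|_q^2\ge1/C$ whenever $g(E)=1$. Hence levels cannot appear suddenly as $q$ varies. Suppose $\Delta$ is a level at $q_1$. For nearby $q$, the Gram matrix of the $A_j$, projected onto the levels near $\Delta$, is smooth, and its nonzero eigenvalues are at least $1/C$. Its rank is therefore constant, and orthonormalization represents these levels by a smooth matrix $\mathcal E(q)$.

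Ring vectors of definite momentum escape, so (10) at $\gamma=1$ gives the same frame bound on large rings. By (6), the same construction there yields $\mathcal E(q)+O(L^{-\infty})$.

The positive lowest ring state $\Phi_L$ has $q=0$, so $\Delta$ is a level of $\hat H(0)$. Suppose there is a second state at $\Delta$, with momentum $q_1$, possibly zero. Since $\mathcal E(q)\ge\Delta=\mathcal E(q_1)$, we have $\mathcal E(q)=\Delta+O(|q-q_1|^2)$. By Dirichlet's approximation theorem, a sequence of even rings has allowed momenta $q_1+o(1/L)$. These rings have eigenvectors $\phi_L\perp\Phi_L$ with splitting $o(L^{-2})$. By (9), $L\langle\phi_L,ZB_\tau\Phi_L\rangle\to0$.

Both vectors have the form $L^{-1/2}\sum_xe^{iqx}a_x\Omega_L$, with $a$ almost local. By clustering and orthogonality, $Z\mapsto L\langle\phi_L,Z\Phi_L\rangle$ is continuous on almost local operators, uniformly in $L$. It therefore tends to zero for every real antisymmetric neutral almost local $Z$.

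Take $Z=aa'^*-a'a^*$, where $a$ and $a'$ are real charge-one operators filtered to energy transfers within $m/4$ of $\Delta$. Their adjoints map both vectors to multiples of $\Omega_L$. It follows that subsequential limits of the functionals

$$a\mapsto\sqrt L\,\langle a\Omega_L,\Phi_L\rangle,\qquad a\mapsto\sqrt L\,\langle\phi_L,a\Omega_L\rangle$$

are proportional. Both are nonzero by the frame bound. But they have different momenta if $q_1\ne0$, and they represent orthogonal vectors if $q_1=0$ and $\phi_L$ is chosen real. So there is only one state at $\Delta$.

Finally, choose a nonnegative local $A$ whose weight $w(q)$ in the band has $w(0)>0$. For small $q$,

$$p_t(q):=\langle A,e^{-t(H-\Delta)}A\rangle_q=w(q)e^{-t(\epsilon(q)-\Delta)}+O(e^{-\delta t}).$$

This is the Fourier transform of a nonnegative sequence, and it is even in $q$. Hence $p_t(0)-p_t(q)\le t^2[p_t(0)-p_t(q/t)]$ for integer $t$. If $\epsilon''(0)=0$, letting $t\to\infty$ gives $w(0)\le Cq^2$ for all small $q\ne0$, which is absurd. ∎

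With these preparations we can treat an arbitrary coupling $\gamma_*$ at which $\Delta(\gamma_*)=\Delta$. Write $\Omega_*=\Omega_{\gamma_*}$ and $K=H_\gamma-e(\gamma)-\Delta$. By Lemma 4, one nonnegative local $A$ satisfies (7) near $\Delta$. Adding its mirror image, we make it symmetric about the site $0$. We restrict to charge-one vectors that are even under $x\to1-x$. These include the lowest ring state.

For an even sequence $u(x)$ with $N$ extra components $u_i$, define

$$Wu=\sum_xu(x)A_x\Omega_*+\sum_{i=1}^Nu_iv_i,$$

where the $v_i$ are real even local vectors. Clustering makes $W$ bounded, uniformly in $L$.

The $v_i$ can be chosen so that $K+WW^*\ge\delta_0>0$ at $\gamma_*$ on all large rings. Otherwise, using more and more vectors from a dense list, we would obtain escaping unit vectors with $\langle K\rangle\to0$ and $W^*\psi_L\to0$. After a spectral cutoff these contradict (10). The bound passes to the line and, with a smaller $\delta_0$, to nearby $\gamma$. Thus

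$$\Gamma(z,\gamma)=1-W^*R_zW,\qquad R_z=(K+WW^*+z)^{-1},\tag{11}$$

is bounded and analytic for $\operatorname{Re}z>-\delta_0/2$ and complex $\gamma$ near $\gamma_*$, uniformly in $L$. For real parameters, $K+z\ge0$ if and only if $\Gamma\ge0$, and $W^*$ maps $\ker(K+z)$ bijectively onto $\ker\Gamma$.

For real $\gamma$ and large real $z$ we have $\Gamma=(1+G)^{-1}$, with $G=W^*(K+z)^{-1}W$. The resolvent is then an integral over real times with a rapidly decreasing weight. By Lieb–Robinson bounds and clustering, $G$ differs from the convolution with symbol

$$G_0(q)=\int\!\!\int\frac{d\mu_q(E)\,d\sigma_\gamma(E')}{E+E'-\Delta+z}$$

by a matrix that decays rapidly in both indices. Here $\mu_q$ is the spectral measure of $A$ for $\hat H(q)$, and $\sigma_\gamma$ is that of $\Omega_*$ for $H_\gamma-e(\gamma)$.

Inversion preserves rapid off-diagonal decay [19]. Hence $\Gamma=\Gamma_0+V_0$, where $\Gamma_0=(1+G_0)^{-1}$ and $V_0$ decays rapidly in both indices. On the extra components we set $\Gamma_0=1$. By (6), the ring obeys the same formula up to $O(L^{-\infty})$.

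Near $z=0$, the only singularity of $G_0$ is the pole

$$\frac{|\langle\Omega_\gamma,\Omega_*\rangle|^2\,w(q)}{\epsilon(q)-\Delta+z}.$$

So $\Gamma_0$ is also bounded and analytic near the real segment joining large $z$ to $z=0$. We now use the two-constants theorem: a uniformly bounded family of analytic functions that is $O(r^{-\infty})$ on a real box is $O(r^{-\infty})$ on compact subsets of its domain. It carries all the preceding decay estimates to a complex neighborhood of $(z,\gamma)=(0,\gamma_*)$.

Near $q=0$, write $\epsilon(q)-\Delta=\varphi(2-2\cos q)$ with $\varphi$ smooth on a neighborhood of zero. Define $\zeta(z)$ by $\varphi(-\zeta)=-z$. Then $\Gamma_0=s^2\,(2-2\cos q+\zeta)$, where $s$ is positive, smooth in $q$ and $z$, and analytic in $\gamma$. Identifying even sequences with sequences on $x\ge1$, we obtain

$$T(z,\gamma)=s^{-1}\Gamma s^{-1}=-\nabla^2+\zeta+V(z,\gamma).\tag{12}$$

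Here $\nabla^2$ is the Neumann Laplacian, and $-\nabla^2+\zeta$ is replaced by $1$ on the extra components. The matrix $V$ is real symmetric, rapidly decaying, Lipschitz in $z$ and analytic in $\gamma$. On the ring, (12) holds up to $O(L^{-\infty})$, with a second Neumann end at $L/2$.

Every polynomially bounded solution of $T(0,\gamma)u=0$ has the form

$$u(x)=\alpha+\beta\,(x-\tfrac12)+O(x^{-\infty}).$$

We call it *decaying* if $\alpha=\beta=0$. With the Volterra inverse $\mathcal G$ of $-\nabla^2$, the equation reads $u+\mathcal GVu=\text{const}$. On sequences of size $O(x^2)$ the operator $\mathcal GV$ is compact, so this is a Fredholm problem of index one.

A nondecaying solution always exists. To see this, let $\Pi$ project onto the finite-dimensional space of decaying solutions. By the index, $(T+\Pi)u=0$ has a nonzero solution. Pairing with the decaying solutions gives $\Pi u=0$. Hence $Tu=0$ and $u$ is not decaying.

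The next lemma rules out a normalizable level crossing the edge of the continuum. It is the reason that the exponents are even.

**Lemma 5.** At $\gamma_*$ there is no nonzero decaying solution.

*Proof.* Convolution with $s$ preserves decay, so we work with $\Gamma$. Suppose such a solution exists. Then $\ker K$ is nonzero and finite-dimensional, and $W^*$ maps it to decaying solutions. Since $K\ge0$, its projection is $P=\lim_{t\to\infty}e^{-tK}$. Choose a nonnegative even local vector $v_0$ with $\Phi=Pv_0\ne0$.

Insert (8) between the nonnegative vectors $e^{-tK}A_x\Omega_*$ and $e^{-t'K}v_0$. Letting $L\to\infty$ and then $t'\to\infty$ gives, uniformly in $t\ge0$,

$$|\langle A_x\Omega_*,e^{-tK}ZB_\tau\Phi\rangle|\le C\langle A_x\Omega_*,\Phi\rangle=O(|x|^{-\infty}).\tag{13}$$

Next let $v$ be the even part of $B\Phi$, where $B$ is neutral and almost local. For $z>0$,

$$W^*R_zv=\Gamma(z)\,W^*(K+z)^{-1}v.\tag{14}$$

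We claim that the left side decays rapidly, uniformly for $z$ near zero and for $B$ in a bounded set of almost local operators.

For large $z$ we have $(K+z)^{-1}B\Phi=\tilde B\Phi$, with $\tilde B$ a filter of $B$. Split $\tilde B$ by a smooth step in the energy transfer. One part lowers the energy and annihilates $\Phi$. The other has transfers above $-m_{\gamma_*}$, so its adjoint maps $\Omega_*$ to a multiple of itself. Commuting this part with $A_x$ gives

$$\langle A_x\Omega_*,\tilde B\Phi\rangle=\text{const}\cdot\langle A_x\Omega_*,\Phi\rangle+O(|x|^{-\infty}).$$

This proves the claim for large $z$, and the two-constants theorem carries it to $z=0$.

Now let $u$ be a nondecaying solution of $\Gamma(0)u=0$, and take $B=ZB_\tau$. By (13), the sequence $zW^*(K+z)^{-1}v$ decays rapidly, uniformly in $z>0$. It tends to $W^*Pv$ as $z\to0$. Pair (14) with $u$, replace $\Gamma(z)$ by $\Gamma(z)-\Gamma(0)$, and let $z\to0$. This gives

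$$\langle u,W^*R_0v\rangle=\langle u,\Gamma'(0)W^*Pv\rangle.\tag{15}$$

Both sides are continuous in $B$, and the operators $ZB_\tau$ are dense among neutral almost local operators. So (15) holds for every such $B$.

A suitable filter of a local operator maps $\Phi$ to $\Omega_*$. We may therefore take $v=W\delta_x$, where $\delta_x$ is the even unit sequence at $x$. The left side of (15) is then $u(x)$, because $W^*R_0W=1-\Gamma(0)$. The right side is $O(x^{-\infty})$, because $PW\delta_x$ is. Thus $u$ decays, a contradiction. ∎

Summation by parts gives $\alpha\beta'=\alpha'\beta$ for any two solutions. By Lemma 5, the solution at $\gamma_*$ is therefore unique up to a factor. The Fredholm problem is surjective, and its solution continues to an analytic family $u_\gamma$ with coefficients $(\alpha(\gamma),\beta(\gamma))\ne0$.

We now match this solution to the ring. Let $\gamma\to\gamma_*$ and $L\to\infty$ in any manner. Since $\Delta^L$ is uniformly Lipschitz in $\gamma$, the number $z=\Delta-\Delta^L(\gamma)$ tends to zero. Define $k$ by $\zeta(z)=2\cos k-2$, which gives the first part of (2).

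The ring operator $T(z,\gamma)$ is nonnegative and has a null vector $v$. Testing it with a sine wave that vanishes for $x\le\sqrt L$ shows that $kL\le\pi+o(1)$ if $k$ is real.

Normalize $v$ so that the supremum of $|v(x)|/x^2$ and of the extra components is $1$. Then $|v(x)|\le Cx$. For real $k$ this follows from the Volterra equation, and for imaginary $k$ from the maximum principle. The supremum is therefore attained at bounded $x$, and every limit of $v$ is a nonzero multiple of $u_{\gamma_*}$.

Put $\ell=\lfloor\nu^{-1/6}\rfloor$. For a sequence $g$, let $[g]$ be the intercept at $x=\tfrac12$ and the slope of the line through its values at $\ell$ and $\ell+1$. Wronskians at $\ell$ are determinants of these pairs. The free solution obeying the far boundary condition is $y(x)=\cos k(L/2-x+\tfrac12)$. Set

$$\mathbf y=\big(\cos(kL/2),\ k\sin(kL/2)\big).$$

Then

$$[u_\gamma]=(\alpha,\beta)+O(\ell^{-\infty}),\qquad[y]=\mathbf y+O(k^2\ell^3)|\mathbf y|,$$

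and $|[v]|$ is bounded below. Summation by parts over $x\le\ell$ and over $x>\ell$, respectively, gives

$$\det([u_\gamma],[v])=O(k^2\ell^3+\ell^{-\infty}),\qquad\det([y],[v])=O(\ell^{-\infty})|\mathbf y|.$$

In the first sum, the terms containing $V$ cancel by symmetry up to the stated error. In the second, we use $\max|y|\le C|\mathbf y|/\nu$. Eliminating $[v]$ yields

$$\Big|\beta\cos\frac{kL}2-\alpha k\sin\frac{kL}2\Big|\le C\big(k^2\nu^{-1/2}+O(\nu^{\infty})\big)|\mathbf y|,\tag{16}$$

where $O(\nu^\infty)$ means smaller than every power of $\nu$.

If $\beta(\gamma_*)\ne0$, then (16) excludes imaginary $k$ and forces $kL=\pi+O(1/L)$. The second alternative in (a) then holds on a neighborhood of $\gamma_*$.

If $\beta(\gamma_*)=0$, we call $\gamma_*$ *critical* and put $b=\beta/\alpha$. Equation (16) becomes

$$\big|k\tan(kL/2)-b\big|\le Ck^2\nu^{-1/2}+O(\nu^\infty).$$

At $\gamma_*$ this excludes $kL$ near $\pi$. For fixed large $L$, the value $kL=\pi$ cannot be crossed as $\gamma$ varies near $\gamma_*$. On the remaining branch, $|k\tan(kL/2)|\ge\text{const}\cdot k^2/\nu$, and (2) follows. Letting $L\to\infty$ gives (3). The two cases have different asymptotics of $\Delta^L(\gamma_*)$, so criticality does not depend on the choice of $W$.

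It remains to consider very weak and very strong bonds. We adapt the twist argument of Ref. [20]. Let $\Theta=\sum_x\theta_xS_x^z$, where $\theta$ jumps from $0$ to $1$ across a bond $j$ and returns linearly to $0$ over $\ell$ distant sites. By iii), $\langle\cos2\pi\Theta\rangle<0$ in $\Omega_\gamma$. Hence $\langle\sin^2t\Theta\rangle=1/2$ for some $t\le\pi$.

The vector $\sin(t\Theta)\Omega_\gamma$ is odd under spin reversal, so it contains no singlet. Its excitation energy is bounded by the mean excitation energy of $e^{\pm it\Theta}\Omega_\gamma$. Thus

$$\Delta(\gamma)\le C/\ell+4J_j|\langle h_j^\perp\rangle|,$$

where $J_j$ is the coupling and $h_j^\perp$ the transverse part of that bond.

Taking $j=0$ gives $\Delta(\gamma)\le C\gamma$. For large $\gamma$, comparison with a state having a singlet on the impurity bond gives $\gamma(\langle h_0\rangle+2)\le4$. That bond is then a singlet with probability at least $1-4/\gamma$, and taking $j=1$ gives $\Delta(\gamma)\le C\gamma^{-1/2}$. A state is therefore bound near both $\gamma=0$ and $\gamma=\infty$.

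Let $\mathcal C$ be the set of critical couplings. It is closed, since both alternatives in (a) are open conditions. Near each of its points it is the zero set of $b$, by (2). Its accumulation points therefore form an open and closed subset of $(0,\infty)$, and this subset omits small $\gamma$. So it is empty. Since $\mathcal C$ stays away from $0$ and $\infty$, it is finite. This proves (a) and (b).

By Lemma 4, $\Delta^L(1)=\Delta+O(L^{-\infty})$, so $1\in\mathcal C$. Translation invariance gives $\partial_\gamma\Delta^L(1)=\Delta^L(1)/L$, and the next charge-one level is at least $\text{const}/L^2$ higher. Perturbation theory then gives

$$\Delta^L(1+L^{-4})-\Delta^L(1)=\Delta L^{-5}+O(L^{-6}).$$

Comparison with (2) shows that $b'(1)=M\Delta$. Hence no state is bound just above $\gamma=1$, and $1<\gamma_c<\infty$.

At $\gamma_c$, the function $b$ changes from positive to negative, so its zero has odd order. By (3), $n$ is twice that order. By (a), $\Delta^L(\gamma)-\Delta^L(1)$ changes sign near $\gamma_c$ for large $L$. At any such crossing, (2) gives $b=O(L^{-\infty})$, and therefore $\gamma=\gamma_c+O(L^{-\infty})$. This completes the proof of the theorem. ∎

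Finally we compare with the published numbers. This comparison is indicative and is not part of the proof. At $\gamma=1$ the theorem gives the binding energy $\tfrac12M\Delta^2(1-\gamma)^2$, so the exponent there is $2$ rather than $n\ge3$. With a magnon velocity $v\approx2.5$ [21], one has $M\approx\Delta/v^2\approx0.066$. By (2), the infinite-chain law sets in only for $L\gg1/|b|$. At $\gamma=0.95$ this length is about $700$ sites, far beyond the $40$ used in Ref. [7].

For short rings, (2) instead reads $L[\Delta^L(\gamma)-\Delta^L(1)]\approx b(\gamma)/M$. The $L=40$ entries of Table I in Ref. [7] make this quantity $-0.0051$ at $1/\gamma=0.700$. With $1/\gamma_c=0.708$, this suggests $b'(\gamma_c)/M\approx-0.3$. That points to $n=2$ and a binding energy of about $0.003\,(\gamma-\gamma_c)^2$.

In conclusion, the phase diagram of a single impurity bond has finitely many critical couplings. At each of them the impurity level meets the continuum through a zero-energy resonance, with an even exponent and the finite-size law (2). This establishes the strong-coupling threshold of Ref. [7] and justifies locating it by crossing points. We have not proved that $1$ and $\gamma_c$ are the only critical couplings, or that the zero of $b$ at $\gamma_c$ is simple. Those two statements, and the value of $\gamma_c$, still rest on numerical evidence.

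[1] F. D. M. Haldane, Phys. Lett. A **93**, 464 (1983).

[2] OpenAI, *The periodic spin-one Haldane gap* and *A boundary-field gap for the spin-one Heisenberg chain*, Math Release, result 268 (2026).

[3] H. Tasaki, arXiv:2610.34330, Theorems 2.1–2.3.

[4] H. Tasaki, arXiv:2609.34119, Sec. 2.4.

[5] M. Kaburagi *et al.*, arXiv:cond-mat/9304040.

[6] E. S. Sørensen and I. Affleck, arXiv:cond-mat/9412094.

[7] X. Wang and S. Mallwitz, arXiv:cond-mat/9508132.

[8] W. Wang, S. Qin, Z.-Y. Lu, L. Yu and Z. Su, arXiv:cond-mat/9509010.

[9] J. Lou *et al.*, arXiv:cond-mat/9909388; H. Ueda and K. Kusakabe, arXiv:1104.3633.

[10] B. Simon, Ann. Phys. **97**, 279 (1976); M. Klaus and B. Simon, Ann. Phys. **130**, 251 (1980).

[11] S. Friedli, D. Ioffe and Y. Velenik, arXiv:1103.0411; S. Ott and Y. Velenik, arXiv:1706.09130.

[12] M. B. Hastings, J. Stat. Mech. P08024 (2007); W. De Roeck, M. Fraas and B. de O. Carvalho, arXiv:2511.14699. The preprint *Local determination of low-energy states and gap stability in quantum spin chains*, arXiv:2612.37712, which we could not consult, may overlap with Lemmas 1 and 3.

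[13] J. Haegeman *et al.*, arXiv:1305.2176; S. Bachmann, W. Dybalski and P. Naaijkens, arXiv:1412.2970.

[14] E. Lieb and D. Mattis, J. Math. Phys. **3**, 749 (1962).

[15] M. B. Hastings and T. Koma, Commun. Math. Phys. **265**, 781 (2006); B. Nachtergaele and R. Sims, *ibid.* **265**, 119 (2006).

[16] O. Bratteli, A. Kishimoto and D. W. Robinson, Commun. Math. Phys. **64**, 41 (1978).

[17] T. Matsui, arXiv:1109.5778.

[18] H. Araki, Commun. Math. Phys. **14**, 120 (1969).

[19] S. Jaffard, Ann. Inst. H. Poincaré C **7**, 461 (1990).

[20] H. Tasaki, Phys. Rev. Lett. **134**, 076602 (2025).

[21] E. S. Sørensen and I. Affleck, Phys. Rev. Lett. **71**, 1633 (1993).
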